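\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof that $\Bad(s,t)$ is winning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of An's theorem that the $(s,t)$-badly approximable vectors in the plane form a winning set for Schmidt's game. The strategy is explicit and works for every $\alpha<1/2$. Its arithmetic part rests on two inequalities for the cross product.
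\end{abstract}

\maketitle

\section{Introduction}

\subsection{Badly approximable vectors and Schmidt's game}
For $s,t\ge0$ with $s+t=1$, put
$$\Bad(s,t)=\Big\{(x,y)\in\RR^2:\inf_{q\in\NN}\max\{q^s\|qx\|,q^t\|qy\|\}>0\Big\},$$
where $\|x\|=\dist(x,\ZZ)$. Schmidt's conjecture \cite{Sc3} that $\Bad(\frac13,\frac23)$ meets $\Bad(\frac23,\frac13)$ was settled by Badziahin, Pollington and Velani \cite{BPV}. An \cite{An} then showed that every $\Bad(s,t)$ is $(24\sqrt2)^{-1}$-winning for the game of \cite{Sc1}. Since the constant does not depend on $(s,t)$, any countable intersection of these sets has Hausdorff dimension two. We reprove An's theorem in the following form.

\begin{theorem}\label{T:main}
Let $s,t\ge0$ and $s+t=1$. Then $\Bad(s,t)$ is $\alpha$-winning for every $\alpha\in(0,\frac12)$, and in particular for $\alpha=(24\sqrt2)^{-1}$.
\end{theorem}

The range $\alpha<\frac12$ is due to Nesharim and Simmons \cite{NS}, so our contribution is the proof alone.

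\subsection{Earlier proofs}
We know of two routes to the theorem. In \cite{An}, a rational line with small coefficients is attached to each rational point, and the points are sorted into classes by their denominators and by a height built from this line. The main lemma shows, by a case analysis, that the points of one class near a surviving square share their line. A count in a colored tree and K\"onig's lemma then yield a strategy. The paper \cite{NS} keeps this main lemma and replaces the tree by the hyperplane potential game of \cite{FSU}. It concludes that $\Bad(s,t)$ is hyperplane absolute winning, a stronger property introduced in \cite{BFKRW}.

The second route is that of Beresnevich, Nesharim and Yang \cite{BNY}, who treat weighted vectors in all dimensions. It was recently carried over to matrices and general homogeneous spaces by Wu \cite{Wu1,Wu2}, and to manifolds by Datta and Shao \cite{DS}. These results are far more general than Theorem \ref{T:main}. They depend on quantitative nondivergence for fractal measures, the Cantor potential game and Borel determinacy.

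The proof below quotes no outside result. It needs neither the attached lines nor the partition of the rational points, and it treats all weights alike, including $(0,1)$.

\subsection{Interpretation in terms of lattices}
By the Dani correspondence \cite{Da,Kl}, a point $(x,y)$ lies in $\Bad(s,t)$ exactly when the nonzero vectors of the lattices
$$\Lambda_T=\big\{\big(T^s(qx-p),\,T^t(qy-r),\,q/T\big):p,r,q\in\ZZ\big\},\qquad T\ge1,$$
stay away from the origin. The cross product of two vectors of $\Lambda_T$ belongs to the dual lattice, and vice versa. So, as long as one of the two lattices has no very short vector, the fairly short vectors of the other are all parallel. A vector that is about to become very short can therefore be recognized beforehand: up to a multiple, it is the shortest one. This picture motivates the proof but is not used in it.

\subsection{On the proof of Theorem \ref{T:main}}
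To each disk played we attach some norms on $\RR^3$. For each norm Alice takes a shortest nonzero integer vector, reads it as a line, and steers away from that line. The difficulty caused by unequal weights is that a dual vector which becomes very short at time $m$ may have to be dealt with at a much earlier time $n$. We therefore use a dual norm $N^*_{n,m}$ with two indices. It is chosen so that $m$ cancels in the cross product (Lemma \ref{L:cross}). One estimate, applied at the first time that any vector is very short, then covers both kinds of vectors and all values of $m-n$.

Several ideas are borrowed. The plan of avoiding one strip for each pair of times comes from \cite{An}. So does the use of the intersection point of two rational lines, which is also central in \cite{BPV}. Running the primal and dual problems in one induction goes back to Schmidt's work on unweighted linear forms \cite{Sc2}. Suprema of norms over balls are standard in quantitative nondivergence, and our second index plays a role like that of the auxiliary diagonal actions in \cite{BNY,Wu1}. Finally, Lemma \ref{L:strips} is a version of the potential argument of \cite[Appendix C]{FSU} used in \cite{NS}, in the spirit of Erd\H{o}s and Selfridge \cite{ES}.

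Section \ref{S:2} contains that lemma. Section \ref{S:3} describes the strategy and reduces the theorem to Proposition \ref{P:main}, which is proved in Section \ref{S:4}.

\section{Avoiding families of strips}\label{S:2}

In Schmidt's game with parameters $\alpha,\beta\in(0,1)$, Bob and Alice alternately pick closed disks
$$\bB_0\supset\bA_0\supset\bB_1\supset\bA_1\supset\cdots$$
in $\RR^2$. Bob's first disk $\bB_0$ is arbitrary. If $\bB_n$ has radius $\rho_n$, then Alice's disk $\bA_n$ must have radius $\alpha\rho_n$, and $\bB_{n+1}$ must have radius $\alpha\beta\rho_n$. Thus
$$\rho_n=\rho_0R^{-n},\qquad R=(\alpha\beta)^{-1}.$$
We write $\bz$ for the point common to all the disks. A set is \emph{$\alpha$-winning} if, for every $\beta$, Alice can force $\bz$ into it. From now on $\alpha\in(0,\frac12)$ and $\beta\in(0,1)$ are fixed.

\begin{lemma}\label{L:strips}
There is $\delta=\delta(\alpha,\beta)\in(0,1)$ with the following property. Suppose that, each time Bob picks a disk $\bB_n$, Alice is shown lines $L_{n,0},L_{n,1},\ldots$ in $\RR^2$. Then she can play so that
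\begin{equation}\label{E:avoid}
\dist(\bz,L_{n,k})>\delta R^{-k/3}\rho_n\qquad\text{for all } n,k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma=\frac12-\alpha$. As $1-\alpha>\frac12$, there are unit vectors $\be_1,\ldots,\be_J$ such that every unit vector $\be$ satisfies $(1-\alpha)\,\be\cdot\be_j>\frac12$ for some $j$. If $\bB_n$ has center $\bc$, Alice will choose among the disks $\bD_j\subset\bB_n$ with centers $\bc+(1-\alpha)\rho_n\be_j$ and radius $\alpha\rho_n$. Every line is at distance greater than $\gamma\rho_n$ from some $\bD_j$. To see this, take for $\be$ its unit normal pointing into a closed half-plane that contains $\bc$.

Choose $\theta>0$ with $R^\theta(1-1/J)<1$, and then $\delta\in(0,1)$ so small that
$$\eta:=\sum_{k\ge0}\big(\delta R^{-k/3}/\gamma\big)^\theta\le1-R^\theta(1-1/J).$$
Let $S_{i,k}$ be the closed strip of half-width $h_{i,k}=\delta R^{-k/3}\rho_i$ about $L_{i,k}$. Call it \emph{active} at time $n$ if $i\le n$ and it meets $\bB_n$. In that case give it the weight $(h_{i,k}/(\gamma\rho_n))^\theta$. Let $W_n$ be the total weight at time $n$. The new strips $S_{n,k}$ contribute at most $\eta$ to $W_n$. In particular $W_0\le1$.

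Suppose that $W_n\le1$. Then each active strip has half-width at most $\gamma\rho_n$, so it misses some $\bD_j$. Hence one of the $\bD_j$ misses active strips of total weight at least $W_n/J$, and Alice plays this disk. The weight of a strip that stays active is multiplied by $R^\theta$, so
$$W_{n+1}\le R^\theta(1-1/J)W_n+\eta\le1.$$
Thus $W_n\le1$ for all $n$. A strip containing $\bz$ would stay active forever, and its weight would tend to infinity. So there is no such strip.
\end{proof}

\section{The winning strategy}\label{S:3}

By symmetry we assume $s\le t$, so that $t\ge\frac12$. We also assume $\rho_0\le1$, since Alice can make arbitrary moves until this holds and then renumber the rounds.

\subsection{Two families of norms}
Put $T_n=\rho_n^{-1/(1+t)}$. Then $T_n\to\infty$, and
\begin{equation}\label{E:T}
1\le T_n<T_{n+1}\le RT_n,\qquad (T_n/T_{n+k})^t=R^{-kt/(1+t)}\le R^{-k/3}.
\end{equation}
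For an affine function $F$ on $\RR^2$, let $|F|_n=\max_{\bB_n}|F|$, and let $|\nabla F|$ be the Euclidean length of its gradient. Since $\bz\in\bB_n$, we have $\rho_n|\nabla F|\le|F|_n\le|F(\bz)|+2\rho_n|\nabla F|$. As $T_n^s\rho_n\le T_n^t\rho_n=1/T_n$, this gives
\begin{align}
|\nabla F|&\le T_n^{1+t}|F|_n,\label{E:grad}\\
T_n^a|F|_n&\le T_n^a|F(\bz)|+2|\nabla F|/T_n\qquad\text{for } a\in\{s,t\}.\label{E:sup}
\end{align}
With vectors $v=(p,r,q)$ and $w=(A,B,C)$ we associate the affine functions
$$X_v=qx-p,\qquad Y_v=qy-r,\qquad f_w=Ax+By+C.$$

\begin{definition}
For $m\ge n\ge0$, define norms on $\RR^3$ by
\begin{align*}
N_n(v)&=\max\big\{T_n^s|X_v|_n,\ T_n^t|Y_v|_n\big\},\\
N^*_{n,m}(w)&=\max\big\{T_m^{-s}|A|,\ T_m^sT_n^t|f_w|_n\big\}.
\end{align*}
\end{definition}

The numbers $T_m$ are determined by $\rho_0$, so Alice knows $N_n$ and all the $N^*_{n,m}$ as soon as she sees $\bB_n$.

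\subsection{Alice's lines}
When Bob has played $\bB_n$, Alice chooses a vector $v_n$ minimizing $N_n$ on $\ZZ^3\setminus\{0\}$. For each $m>n$ she also chooses a vector $w_{n,m}$ minimizing $N^*_{n,m}$ on $\ZZ^3\setminus\{0\}$. She sets
$$L_{n,0}=\{Y_{v_n}=0\},\qquad L_{n,m-n}=\{f_{w_{n,m}}=0\}\quad(m>n).$$
If one of these functions is constant, she takes an arbitrary line instead. She then moves as in Lemma \ref{L:strips}, so that \eqref{E:avoid} holds. Put
\begin{equation}\label{E:eps}
K=R/\delta,\qquad \eps=(18K^2T_0)^{-1}.
\end{equation}

\begin{proposition}\label{P:main}
If Alice plays in this way, then $N_m(u)>\eps$ and $N^*_{m,m}(u)>\eps$ for all $m\ge0$ and all $u\in\ZZ^3\setminus\{0\}$.
\end{proposition}

We first check that this implies the theorem.

\begin{proof}[Proof of Theorem \ref{T:main}]
Write $\bz=(x_0,y_0)$. Given $q\in\NN$, let $p$ and $r$ be integers nearest to $qx_0$ and $qy_0$, and let $n$ be least with $4q\le\eps T_n$. Then $n\ge1$ because $\eps T_0<1$, and so $T_n\le RT_{n-1}<4Rq/\eps$. By Proposition \ref{P:main} and \eqref{E:sup},
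$$\eps<N_n(p,r,q)\le\frac{4R}{\eps}\max\{q^s\|qx_0\|,q^t\|qy_0\|\}+\frac\eps2.$$
The maximum therefore exceeds $\eps^2/(8R)$ for every $q$, and $\bz\in\Bad(s,t)$.
\end{proof}

\section{Proof of Proposition \ref{P:main}}\label{S:4}

The cross product exchanges the two families of norms.

\begin{lemma}\label{L:cross}
For $m\ge n\ge0$ and $v,v',w,w'\in\RR^3$,
\begin{align*}
N^*_{n,n}(v\times v')&\le2N_n(v)N_n(v'),\\
N_n(w\times w')&\le2N^*_{n,m}(w)N^*_{n,m}(w').
\end{align*}
\end{lemma}

\begin{proof}
By homogeneity we may assume that the four norms on the right equal $1$. Each bound below for $v$ or $w$ holds equally for $v'$ or $w'$.

We have $|X_v|_n\le T_n^{-s}$ and $|Y_v|_n\le T_n^{-t}$, and hence $|q|\le T_n$ by \eqref{E:grad}. The vector $v\times v'=(rq'-qr',\,qp'-pq',\,pr'-rp')$ satisfies
$$rq'-qr'=qY_{v'}-q'Y_v,\qquad f_{v\times v'}=X_vY_{v'}-X_{v'}Y_v.$$
On $\bB_n$ these are at most $2T_n^s$ and $2T_n^{-1}$ in absolute value. This is the first inequality.

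Next, $|A|\le T_m^s$ and $|f_w|_n\le T_m^{-s}T_n^{-t}\le T_n^{-1}$, and hence $|B|\le T_n^t$ by \eqref{E:grad}. The vector $w\times w'=(BC'-CB',\,CA'-AC',\,AB'-BA')$ satisfies
$$X_{w\times w'}=B'f_w-Bf_{w'},\qquad Y_{w\times w'}=Af_{w'}-A'f_w.$$
On $\bB_n$ these are at most $2T_n^t\cdot T_n^{-1}=2T_n^{-s}$ and $2T_m^s\cdot T_m^{-s}T_n^{-t}=2T_n^{-t}$ in absolute value. This is the second inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
Suppose that the proposition fails, and let $m$ be the least index at which it does. Then some $u\in\ZZ^3\setminus\{0\}$ falls under one of the following cases, and we define $F$ accordingly:
\begin{itemize}
\item[(a)] $N_m(u)\le\eps$, and $F=Y_u$;
\item[(b)] $N^*_{m,m}(u)\le\eps$, and $F=T_m^sf_u$.
\end{itemize}
We show that $L=\{F=0\}$ is one of Alice's lines and that $\bz$ is too close to it.

\smallskip
\textbf{Step 1: $\bz$ is close to $L$.} The function $F$ is not constant. Otherwise $X_u$ and $Y_u$ in case (a), or $f_u$ in case (b), would be integer constants of absolute value at most $\eps<1$, forcing $u=0$. Since $u$ is integral, it follows that $|\nabla F|\ge1$. In both cases $T_m^t|F|_m\le\eps$, so by \eqref{E:grad},
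\begin{equation}\label{E:F}
|F(\bz)|\le\eps T_m^{-t},\qquad 1\le|\nabla F|\le\eps T_m.
\end{equation}
Let $n$ be least with $|\nabla F|\le K\eps T_n$. Then $n\ge1$ because $K\eps T_0<1$. Therefore
\begin{equation}\label{E:n}
\eps T_n/\delta\le K\eps T_{n-1}<|\nabla F|\le K\eps T_n.
\end{equation}
Comparison with \eqref{E:F} shows that $n<m$. Moreover, by \eqref{E:F}, \eqref{E:n} and \eqref{E:T},
\begin{equation}\label{E:close}
\dist(\bz,L)=\frac{|F(\bz)|}{|\nabla F|}<\frac{\delta}{T_m^tT_n}=\delta\Big(\frac{T_n}{T_m}\Big)^t\rho_n\le\delta R^{-(m-n)/3}\rho_n.
\end{equation}

\smallskip
\textbf{Step 2: Alice chose $L$ at time $n$.} From \eqref{E:sup}, \eqref{E:F} and \eqref{E:n} we get
$$T_n^t|F|_n\le\eps+2K\eps\le3K\eps.$$

In case (a) we likewise get $T_n^s|X_u|_n\le3K\eps$, because $|X_u(\bz)|\le\eps T_m^{-s}$ and $|\nabla X_u|=|\nabla F|$. Thus $N_n(v_n)\le N_n(u)\le3K\eps$, and Lemma \ref{L:cross} and \eqref{E:eps} give
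$$N^*_{n,n}(u\times v_n)\le18K^2\eps^2\le\eps.$$

In case (b) the first coordinate of $u$ is at most $\eps T_m^s$ in absolute value. Thus $N^*_{n,m}(w_{n,m})\le N^*_{n,m}(u)\le3K\eps$, and in the same way
$$N_n(u\times w_{n,m})\le18K^2\eps^2\le\eps.$$

In each case the cross product is an integer vector. Since $n<m$, the minimality of $m$ forces it to vanish. So $u$ is proportional to $v_n$ in case (a) and to $w_{n,m}$ in case (b). Hence $L=L_{n,0}$ or $L=L_{n,m-n}$, and either way \eqref{E:close} contradicts \eqref{E:avoid}.
\end{proof}

\begin{remark}
The same argument recovers the theorem of \cite{NS} that $\Bad(s,t)$ is hyperplane absolute winning. By \cite[Proposition 8]{BNY}, it is enough for Alice to win the following game for each $\beta\in(0,1)$. She deletes a strip of half-width $\beta\rho_n$, and Bob picks a disk of radius $\beta\rho_n$ in what remains of $\bB_n$, losing if he cannot. Put $R=1/\beta$ and $\gamma=\beta/2$. By compactness, Alice has $J=J(\beta)$ moves such that the part in $\bB_n$ of any strip of half-width at most $\gamma\rho_n$ is deleted by one of them. These moves replace the disks $\bD_j$ in the proof of Lemma \ref{L:strips}, and nothing else changes.
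\end{remark}

\end{document}
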